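\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\pta}{\mbox{\bf PTA}}
\newcommand{\pa}{\mbox{\bf PA}}
\newcommand{\bound}{\mathfrak{b}}
\newcommand{\ada}{\mbox{\Large $\sqcap$}}
\newcommand{\ade}{\mbox{\Large $\sqcup$}}
\newcommand{\elz}[1]{\|#1\|}
\newcommand{\seq}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definitionn}[theorem]{Definition}
\newenvironment{definition}{\begin{definitionn}\em}{\end{definitionn}}
\newenvironment{proof}{\par{\bf Proof.} }{\ \rule{2.5mm}{2.5mm}\par\medskip}
\newenvironment{idea}{\par{\bf Idea.} }{\ \rule{1.5mm}{1.5mm}\par\medskip}

\title{Ptarithmetic, by a shorter route}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Japaridze's {\em ptarithmetic} $\pta$ is a number theory based on computability logic. He proved that the problems represented by its theorems are exactly the interactive arithmetical problems with polynomial time solutions, and that solutions can be effectively extracted from proofs. This article gives a short proof of the whole theorem, for the unchanged system. The induction rule of $\pta$ is used in a single lemma, which shows the functions computable within the system to be closed under a recursion with registers and a tape. No reasoning about games or interactive machines takes place inside the formal theory.

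All the necessary definitions are included, and no result of computability logic is assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

In {\em computability logic} (CL), founded by Japaridze \cite{Jap03}, a formula stands for a game between a machine and its environment, and to solve the formula is to win that game algorithmically. An arithmetic built on CL is therefore a theory of number-theoretic tasks. In \cite{Pta}, Japaridze constructed such a theory, $\pta$, and showed that it captures polynomial time. It is {\em sound}: each of its proofs yields a polynomial time solution of the formula proved. It is also {\em extensionally complete}: each arithmetical problem with a polynomial time solution is expressed by some provable formula.

The original proof is long, mostly on the side of completeness. It develops an auxiliary logic {\bf CL4}, a series of derived induction rules, and the computability within $\pta$ of length, addition, multiplication, subtraction and bit extraction. It then arithmetizes an interactive three-tape machine together with the timed behaviors of its adversary, and has $\pta$ trace that machine and parse its moves. Small values of the size bound receive a second induction over the game.

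The proof below needs none of this. It rests on three observations.

\begin{enumerate}
\item For the games in question, an interactive machine can be replaced with an ordinary polynomial time function giving the next move. Timing is thereby dealt with once, for both halves of the theorem (Section \ref{smach}).
\item The induction rule of $\pta$ directly expresses a recursion scheme with finitely many registers and one tape. This scheme generates all the polynomial time functions we need. That it does so only has to be true; $\pta$ does not have to know it (Section \ref{sfun}).
\item Calling the next-move function gives a finite derivation tree for the game, whose only gaps are true classical formulas. The correctness of the strategy need not be formalized, because these gaps can simply be collected into one true sentence and absorbed into the target formula (Section \ref{scompl}).
\end{enumerate}

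Besides routine Turing machine programming, we rely on one textbook fact: primitive recursive definitions can be carried out in Peano arithmetic $\pa$. Several ideas of \cite{Pta} are retained, and Section \ref{scredit} identifies them.

\section{Formulas as games}\label{sgames}

This section recalls the syntax and semantics of \cite{Pta}, with the definitions of the game operations unfolded for the language of arithmetic.

{\bf Terms} are built from variables using $0,\,',+,\times$. A {\bf literal} is an equation between terms or the negation of one. {\bf Formulas} are built from literals, $\top$ and $\bot$ using the connectives $\wedge,\vee,\sqcap,\sqcup$ (of any arity $\geq 2$) and the quantifiers $\forall,\exists,\ada,\ade$. Negation of compound formulas is defined by De Morgan duality, and $A\rightarrow B$ means $\neg A\vee B$. One variable, $\bound$, is never quantified, and a {\bf $\bound$-term} is a term with no other variables. No variable may be both free and bound in a formula. When building derivations we ensure this by drawing free and bound variables from disjoint stocks.

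The operators $\sqcap,\sqcup,\ada,\ade$ are the {\bf choice operators}, and a formula without them is {\bf elementary}. A {\bf $\sqcup$-occurrence} is an occurrence of a subformula with main operator $\sqcup$ or $\ade$; {\bf $\sqcap$-occurrences} are defined dually. An occurrence is a {\bf surface} one if it is not in the scope of a choice operator. The {\bf elementarization} $\elz{F}$ results from $F$ by replacing the surface $\sqcup$-occurrences with $\bot$ and the surface $\sqcap$-occurrences with $\top$. Note that $\elz{A\rightarrow B}$ is $\elz{A}\rightarrow\elz{B}$.

Let $|c|$ be the length of the binary numeral for $c$, with $|0|=1$. A {\bf valuation} assigns natural numbers to the variables. We always write $b$ for the value of $\bound$, and call the numbers below $2^b$ {\bf words}. A valuation is {\bf bounded} if all of its values have length at most $b$; equivalently, if $b\geq 1$ and all of its values are words.

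At a given valuation, a formula $X$ is played by $\top$ (machine) and $\bot$ (environment) as follows. Either player may move at any time. A legal move of $\top$ {\bf resolves} a surface $\sqcup$-occurrence of the current formula: it replaces $H_0\sqcup\ldots\sqcup H_n$ with some $H_i$, or $\ade xH(x)$ with $H(c)$ for some word $c$. Legal moves of $\bot$ do the same to surface $\sqcap$-occurrences. As a string, a move lists the components of the $\wedge$'s and $\vee$'s that lead to the occurrence, followed by $i$ or $c$. A {\bf run} is a sequence of moves, each labeled with its author. The first player to move illegally loses. A legal run is {\bf won} (by $\top$) iff the elementarization of the formula to which it leads is true.

This family of games, indexed by all valuations, is the {\bf arithmetical problem represented by} $X$.\footnote{For $b=0$, \cite{Pta} reads a choice quantifier as substituting $0$ for its variable. The only fact we need about valuations that are not bounded is that replacing literals with arithmetically equivalent elementary formulas does not change the game.} Two properties are immediate.

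\begin{description}
\item[Finiteness.] A legal run of $X$ has no more moves than $X$ has choice operators, and each move has length $O(b)$.
\item[Exchange.] If a $\top$-move and a $\bot$-move are both legal after some run, then they can be made in either order, with the same resulting formula. Indeed, they resolve disjoint occurrences.
\end{description}

\section{From interactive machines to functions}\label{smach}

An {\bf HPM} is a deterministic Turing machine with a work tape and two read-only tapes, one listing a valuation and the other showing the run so far. On a clock cycle the machine may make one move and the environment any finite number of moves. These are appended to the run, the machine's move first, and the number of the cycle is their {\bf timestamp}. The {\bf thinking period} of a move is its timestamp minus that of the preceding move (minus $0$ for the first move). {\bf $\top$'s time} is the sum of the thinking periods of $\top$'s moves. An HPM is a {\bf polynomial time solution} of $X$ if there is a polynomial $\xi$ such that, at every bounded valuation and whatever the environment does, the run is won and $\top$'s time is less than $\xi(b)$.

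\begin{definition}
Consider an algorithm $\sigma$ that takes $b\geq 1$, words for the other free variables of $X$, and a run $\Phi$, and returns a {\bf response} $\sigma(\Phi)$, which is a move or ``pass''. The {\bf $\sigma$-runs} are generated from the empty run by appending, to a $\sigma$-run $\Phi$, either a legal $\bot$-move or the $\top$-move $\sigma(\Phi)$. We call $\sigma$ a {\bf responder} for $X$ if, on $\sigma$-runs, it works in time polynomial in $b$, returns only legal moves, and passes only when the run is won.
\end{definition}

\begin{lemma}\label{resp}
$X$ has a polynomial time solution iff it has a responder. The solution can be effectively constructed from the responder.
\end{lemma}

\begin{proof}
Let $\cal M$ be a solution with time bound $\xi$. Give the value $0$ to the variables that are not among the inputs of $\sigma$. For a run $\Phi$, let $B(\Phi)$ be the computation of $\cal M$ in which the environment makes just the $\bot$-moves of $\Phi$, without delay: those preceded in $\Phi$ by exactly $i$ moves of $\top$ are made on the cycle of the $i$th move of $\cal M$, or on cycle $0$ if $i=0$. All thinking periods of $\bot$ are then $0$, so $\cal M$ makes all of its moves before cycle $\xi(b)$. Let $\sigma$ simulate $B(\Phi)$ that far and return the first move of $\cal M$ beyond those in $\Phi$, passing if there is none.

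By induction on a $\sigma$-run $\Phi$, the run of $B(\Phi)$ begins with $\Phi$. Indeed, appending $\sigma(\Phi)$ does not change the computation, and appending a $\bot$-move inserts that move directly after $\Phi$. Since $\cal M$ wins in $B(\Phi)$, its next move is legal, and if there is no next move then $\Phi$ is won.

Conversely, let $\sigma$ be a responder. Our HPM reads the relevant values and maintains a private $\sigma$-run $\Phi$, initially empty. It repeats the following. If $\sigma(\Phi)$ is a move, it makes that move and appends it to $\Phi$. Otherwise it idles until the run tape shows an unread $\bot$-move. It appends the first such move to $\Phi$ if it is legal there, and retires if it is not; $O(b)$ symbols of the move suffice to tell.

Let $\Psi$ be the sequence of unread $\bot$-moves. As long as the environment has played legally, the real run and $\seq{\Phi,\Psi}$ are both legal and lead to the same formula. The only event that needs checking is a move of the machine, and by Exchange that move can be carried past $\Psi$. So the machine is never the first to move illegally. If the environment plays legally throughout, then eventually $\Psi$ stays empty and $\sigma$ passes, so the run is won. By Finiteness, the total work other than idling is polynomial in $b$. Idling is ended only by a $\bot$-move, so it does not count towards $\top$'s time.
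\end{proof}

\section{The system $\pta$ and the main theorem}

The {\bf axioms} of $\pta$ are the classically valid elementary formulas, the usual Peano axioms with induction for elementary formulas (Axioms 1--7 of \cite{Pta}), and the following. Here $s$ is any variable, $2s$ stands for $0''\times s$, $2s+1$ stands for $(2s)'$, and inequalities abbreviate the standard elementary formulas.
\[
\begin{array}{llll}
\mbox{\bf Axiom 8:} & \ade x(x=0) & \mbox{\bf Axiom 11:} & |2s|\leq\bound\rightarrow\ade x(x=2s)\\[2pt]
\mbox{\bf Axiom 9:} & s=0\sqcup s\neq 0 & \mbox{\bf Axiom 12:} & \ade x(s=2x\sqcup s=2x+1)\\[2pt]
\mbox{\bf Axiom 10:} & |s'|\leq\bound\rightarrow\ade x(x=s')\qquad & \mbox{\bf Axiom 13:} & |s|\leq\bound
\end{array}
\]
In the {\bf rules}, square brackets indicate one surface occurrence.

\begin{description}
\item[Choose] (two rules). From $F[H_i]$ infer $F[H_0\sqcup\ldots\sqcup H_n]$. From $F[H(s)]$, where $s$ is a variable not bound in it, infer $F[\ade xH(x)]$.
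\item[Wait.] Infer $F$ from $\elz{F}$ and further premises that include the following. Whenever $F$ is $F[H_0\sqcap\ldots\sqcap H_n]$, each $F[H_i]$ is a premise. Whenever $F$ is $F[\ada xH(x)]$, $F[H(s)]$ is a premise for some variable $s\neq\bound$ not occurring in $F$.
\item[Modus Ponens.] From $F_0,\ldots,F_n$ and $F_0\wedge\ldots\wedge F_n\rightarrow F$ infer $F$, where $n\geq 0$.
\item[PTI] (Polynomial Time Induction). For a variable $s\neq\bound$ and a $\bound$-term $\tau$,
\[
\frac{E(0)\wedge F(0)\qquad\quad E(s)\wedge F(s)\rightarrow E(s')\sqcap\bigl(F(s')\wedge E(s)\bigr)}{s\leq\tau\rightarrow E(s)\wedge F(s)}.
\]
\end{description}

Our goal is Theorem 12.3 of \cite{Pta}:

\begin{theorem}[Japaridze]\label{main}
An arithmetical problem has a polynomial time solution if and only if some theorem of $\pta$ represents it. Moreover, from any $\pta$-proof of a formula $X$ one can effectively construct a polynomial time solution of $X$.
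\end{theorem}

Section \ref{ssound} proves the ``if'' part and the last sentence. Sections \ref{splans}--\ref{scompl} prove the ``only if'' part.

\section{The soundness of $\pta$}\label{ssound}

By Lemma \ref{resp}, it is enough to construct responders, which we do by induction on proofs. A variable that is free in a premise but not in the conclusion gets the value $0$ unless we say otherwise.

\subsection{The axioms, Choose and Wait}

The elementary axioms are true at bounded valuations, so their responder always passes. In Axioms 8--12 the environment has no legal moves. The responder computes the correct choices and makes them, except that it passes in Axioms 10 and 11 when the antecedent is false.

For Choose, let $\alpha$ be the move leading from the conclusion to the premise (in the quantifier case it selects the value of $s$). Respond with $\alpha$ until it has been made. After that, apply the responder of the premise to the run with $\alpha$ deleted. This is correct because, by Exchange, $\alpha$ can be carried to the front of the run.

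For Wait, pass on the empty run. That run is won: $\elz{F}$ has a responder and no legal moves, so it is true. The first $\bot$-move leads to one of the other premises, with the chosen word, if any, as the value of $s$. Apply the responder of that premise to the rest of the run.

\subsection{Modus Ponens and PTI}

By a {\bf board} we mean an auxiliary play of a premise, at some bounded valuation with the current $b$, in which $\top$ follows the responder of that premise. Our boards will start from positions of the form $A_1\wedge\ldots\wedge A_m\rightarrow B_1\wedge\ldots\wedge B_n$, with no antecedent if $m=0$. The $A_i$ are the {\bf inputs} of the board and the $B_j$ are its {\bf outputs}. A {\bf chain} for a game $C_1\wedge\ldots\wedge C_k$ ($k\geq 1$) is a finite sequence of boards in which each input is linked to an output of an earlier board, and each $C_i$ is linked to some output. Linked components must be the same game, and no output may be linked twice.

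\begin{lemma}\label{chain}
Given a chain for $C=C_1\wedge\ldots\wedge C_k$, one can respond in $C$ so as to move only legally and pass only on won runs, in time polynomial in $b$ and the number of boards.
\end{lemma}

\begin{proof}
Copy each real $\bot$-move in $C_i$ to the linked output, as a $\bot$-move. To find a response, repeatedly take the first board whose responder does not pass, and make its move there. If the component in which it moves is linked to another board, copy the move to that board as a $\bot$-move. If the component is linked to some $C_i$, stop and return the move, as a move in $C_i$. If all boards pass, pass. The state of the boards is recovered from the real run by replaying this procedure, so the response is a function of the run.

Linked components always stand in the same position, and the roles of the players are interchanged in inputs. Hence all copied moves are legal. By Finiteness each board sees a bounded number of moves, which gives the time bound. When all boards pass, each of them is won, so that its outputs are won if its inputs are. By induction along the chain all outputs are won, and therefore so is $C$.
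\end{proof}

For Modus Ponens, take a board for each of $F_0,\ldots,F_n$, followed by a board for $F_0\wedge\ldots\wedge F_n\rightarrow F$. This is a chain for $F$.

For PTI, let $d$ be the value of $s$. If $d$ exceeds the value of $\tau$, always pass. Otherwise we need a chain for $E(d)\wedge F(d)$. Each $a<d$ is a word, so the right premise can be played with $s=a$. Letting $\bot$ open that play by resolving the displayed $\sqcap$, we get two kinds of boards:
\[
L_a:\ E(a)\wedge F(a)\rightarrow E(a+1),\qquad\qquad R_a:\ E(a)\wedge F(a)\rightarrow F(a+1)\wedge E(a).
\]
Begin with $d+1$ boards for the left premise. Then, for $a=0$,
\begin{center}
the unused outputs include one $E(a)$ and $d-a+1$ copies of $F(a)$.
\end{center}
If this holds for some $a<d$, append $d-a$ boards $R_a$ and then one board $L_a$. Each of them uses one $F(a)$ and the current $E(a)$, and each $R_a$ supplies a new $E(a)$. The displayed statement now holds for $a+1$. At $a=d$ we have the required chain. It has $O((d+1)^2)$ boards, and $d$ is at most the value of $\tau$, so Lemma \ref{chain} gives a responder.

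All of these constructions are effective. One does not even have to recognize the classically valid axioms, since every elementary line of a proof can be given the responder that always passes. Soundness is proved.

\section{Formal proofs from plans}\label{splans}

A {\bf plan} for a formula $G$ tells a player, {\bf Prover}, how to act on a current formula $H$, initially $G$, depending on the play so far. There are three kinds of action.

\begin{description}
\item[Choose.] Resolve a surface $\sqcup$-occurrence of $H$, using a variable in place of a word.
\item[Call.] Replace $H$ with $A\rightarrow H$, where $A$ is a theorem of $\pta$.
\item[Wait.] Let a second player, {\bf Opponent}, resolve any surface $\sqcap$-occurrence of $H$, using the next fresh variable in place of a word. If there is no such occurrence, the play ends.
\end{description}

We require the number of calls to be bounded. Every other action removes a choice operator or ends the play, and Opponent always has finitely many options. So the plays of a plan form a finite tree. A wait at $H$ is {\bf justified} if $\pta\vdash\elz{H}$.

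\begin{lemma}\label{plan}
If $G$ has a plan all of whose waits are justified, then $\pta\vdash G$.
\end{lemma}

\begin{proof}
Each formula $H$ in the tree follows from its children by Choose, by Modus Ponens with $A$, or by Wait with $\elz{H}$, according to the action taken at $H$.
\end{proof}

The following remarks and conventions will be used without further mention.

\begin{enumerate}
\item A theorem may be called with any variables substituted for its free variables other than $\bound$. Indeed, $\ada xA(x)$ follows from $A(s)$ and $\top$ by Wait, so Prover can call the $\ada$-closure of the theorem and at once choose the desired variables in it.

\item To {\bf await} a $\sqcap$-occurrence is to wait until it has been resolved, which may have happened already. Other moves of Opponent do not affect the $\sqcup$-occurrences that are already on the surface. When its instructions run out, Prover waits until the play ends.

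\item A wait is {\bf free} if some $\sqcap$-occurrence of $H$ is in the scope of no operator other than $\vee$. A free wait is justified, because $\top$ is then a disjunct of $\elz{H}$. In particular, awaiting the answer to a call of Axiom 9, Axiom 12 or a theorem $\ade yP(y)$ with $P$ elementary is free. Once answered, such a call is an elementary antecedent, which we call a {\bf hypothesis}.

\item An elementary formula $P$ is {\bf evident} if $\pa\vdash Q\rightarrow P$ for some conjunction $Q$ of instances of Axiom 13. Evident formulas are theorems of $\pta$: an implication from finitely many Peano axioms and instances of Axiom 13 to $P$ is classically valid, and Modus Ponens applies.
\end{enumerate}

\section{Polynomial time functions within $\pta$}\label{sfun}

We use the following standard fact (see \cite{Hajek}, Chapter I). For every primitive recursive definition of a function $f$ there is an elementary formula, written $y=f(\vec x)$, which defines the graph of $f$, and for which $\pa$ proves the existence and uniqueness of $y$ as well as the defining equations. Functions that appear in formulas are taken together with such definitions, and may have $\bound$ as a hidden argument.

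\begin{definition}
A function $f$ is {\bf available} if $\pta\vdash\ade y\bigl(y=f(\vec x)\bigr)$. A tuple of functions is available if each of its components is.
\end{definition}

Prover can {\bf evaluate} an available $f$ at any variables $\vec t$ by calling this theorem and awaiting the answer. This yields a fresh variable $y$ and the hypothesis $y=f(\vec t)$.

\subsection{Two closure properties}

\begin{lemma}\label{cases}
The functions $0$, $\bound$, $\lfloor x/2\rfloor$ and the projections are available. The available functions are closed under composition, and under definition by cases according to whether an available function is zero, or whether it is even.
\end{lemma}

\begin{proof}
Prover follows the definition of the function. It obtains $0$ from Axiom 8, tests for zero by Axiom 9, obtains halves and parities from Axiom 12, and evaluates the constituent functions. All these waits are free. It then chooses the variable that holds the result. The final formula says that the hypotheses imply that this variable equals the function being defined, and this is evident from the defining equations.
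\end{proof}

The next lemma is the only place where the completeness proof applies PTI. Think of $\vec r=(r_1,\ldots,r_p)$ as registers, of $r_1$ as the position of a head, and of $m(s,i)$ as the content of cell $i$ of a tape at time $s$.

\begin{lemma}\label{rec}
Let $\vec a,\vec g,h,N$ be available functions, possibly with parameters, and suppose that $\pa\vdash N\leq\tau$ for some $\bound$-term $\tau$. Define
\[
\begin{array}{ll}
\vec r(0)=\vec a, & \vec r(s+1)=\vec g\bigl(\vec r(s),\,m(s,r_1(s))\bigr),\\[3pt]
m(0,i)=0,\qquad & m(s+1,i)=h\bigl(\vec r(s),\,i,\,m(s,i)\bigr).
\end{array}
\]
Then $\vec r(N)$ is available.
\end{lemma}

\begin{idea}
The new registers depend on just one old cell, and so does each new cell. The old registers, once received, can also be handed back. This is exactly what the right premise of PTI asks for.
\end{idea}

\begin{proof}
Since $m(s,i)$ is computed from $i$ and $\vec r(0),\ldots,\vec r(s-1)$, the definition is a course-of-values recursion, and $\pa$ proves its four equations. Put
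\[
E(s)\ =\ \ade y_1\ldots\ade y_p\bigl(\vec y=\vec r(s)\bigr),\qquad\qquad F(s)\ =\ \ada i\,\ade v\bigl(v=m(s,i)\bigr).
\]
In the plans below, a variable supplied by Opponent is named after the quantifier that it resolves.

{\em Plan for $E(0)\wedge F(0)$.} Evaluate $\vec a$ and $0$, and choose the values of $\vec a$ in $E(0)$. Await $i$. This wait is justified, because the first conjunct now follows from the hypotheses and the second elementarizes to $\top$. Choose the value of $0$ for $v$.

{\em Plan for $E(s)\wedge F(s)\rightarrow E(s')\sqcap(F(s')\wedge E(s))$.} Await $\vec y$ in the antecedent, obtaining the hypothesis $\vec y=\vec r(s)$. Then await the displayed $\sqcap$. These waits are free.
\begin{itemize}
\item Suppose Opponent selects $E(s')$. Choose $y_1$ for $i$ in the antecedent $F(s)$ and await $v$, which is free. Evaluate $\vec g(\vec y,v)$ and choose the results in $E(s')$.
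\item Suppose Opponent selects $F(s')\wedge E(s)$. Choose $\vec y$ in this $E(s)$. Await $i$ in $F(s')$. This wait is justified, because the consequent elementarizes to $\top\wedge\vec y=\vec r(s)$. Choose the same $i$ in the antecedent $F(s)$ and await $v$, which is free. Evaluate $h(\vec y,i,v)$ and choose the result in $F(s')$.
\end{itemize}

In both plans the final formulas are evident from the four equations. By Lemma \ref{plan} and PTI, $\pta$ proves $s\leq\tau\rightarrow E(s)\wedge F(s)$.

{\em Plan for $\ade y(y=r_j(N))$.} Evaluate $N$, obtaining the hypothesis $n=N$. Call the theorem just proved, with $n$ for $s$, and await $\vec y$ in $E(n)$. During these waits the elementarization has the disjunct $n\leq\tau\wedge(\top\vee\bot)$, which follows in $\pa$ from $n=N$, so they are justified. Choose $y_j$. The final formula is evident, again because $n\leq\tau$.
\end{proof}

If $\vec g$ ignores its last argument, the lemma says that the result of {\bf iterating} an available map $N$ times is available. In particular, we may always iterate $b$ times.

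\subsection{A few operations on words}\label{sops}

Fix $k\geq 1$. We define the following available functions.

\medskip
{\em Successors.} Iterate $(u,v)\mapsto(\lfloor u/2\rfloor,u)$ $b$ times from $(x,x)$, and let $t(x)$ be the second component of the result. By induction on the number of steps, $\pa$ proves $t(x)=\lfloor x/2^{\bound-1}\rfloor$ for $\bound\geq 1$. Let
\[
S(x),\ P_0(x),\ P_1(x)\quad\mbox{be}\quad x+1,\ 2x,\ 2x+1\quad\mbox{if $t(x)=0$, and let all three be $0$ otherwise.}
\]
To obtain these, Prover evaluates $t(x)$ and tests it for zero. If it is not zero, Prover uses Axiom 8. If it is zero, Prover calls Axiom 10 for $S$, Axiom 11 for $P_0$, and Axiom 11 followed by Axiom 10 for $P_1$, awaiting each answer and choosing the last one. Axiom 13 gives $\bound\geq 1$, so the hypotheses give $x<2^{\bound-1}$, and with it the antecedent of each axiom called. This justifies the waits, just as in the last plan of Lemma \ref{rec}.

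\medskip
{\em Constants.} For a fixed number $c$, apply $P_0$ and $P_1$ to $0$ as dictated by the binary digits of $c$. The result equals $c$ whenever $c$ is a word.

\medskip
{\em Equality.} Iterate $b$ times, from $(x,y)$, the map that halves both components if they have the same parity and changes nothing otherwise. For words $x,y$, the result is $(0,0)$ iff $x=y$. So definitions by cases may test words for equality.

\medskip
{\em A clock.} Let $S_0=S$, let $S_{j+1}(x)$ be the result of iterating $S_j$ $b$ times from $x$, and put $N=S_k(0)$. From $S(x)\leq x+1$, $\pa$ proves successively $S_j(x)\leq x+\bound^j$ for $j\leq k$. Thus $\pa\vdash N\leq\bound^k$, and $N$ may be used in Lemma \ref{rec}. If $b^k\leq 2^{b-1}$, then $N=b^k$.

\medskip
{\em Predecessor.} Iterate $N$ times, from $(0,0)$, the map that fixes $(u,v)$ if $u=x$ and sends it to $(S(u),u)$ otherwise. Let $D(x)$ be the second component of the result. If $x\leq b^k\leq 2^{b-1}$, then $D(x)=\max(x-1,0)$.

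\medskip
The formula for $t$ and the bound on $N$ are the only properties of these functions, beyond their definitions, that $\pa$ has to prove. The other properties stated here are used only as true facts.

\subsection{All polynomial time functions}

\begin{theorem}\label{fun}
Suppose that, for $b\geq 1$ and words $\vec x$, the value $f(b,\vec x)$ is a word computable in time polynomial in $b$. Then some available function agrees with $f$ on all such arguments.
\end{theorem}

\begin{proof}
Consider Turing machines with one tape, whose cells $0,1,2,\ldots$ initially hold the blank symbol, with input registers initially holding $b,\vec x$, and with an output register initially holding $0$. At each step such a machine sees its state, the scanned symbol, and whether each input register is zero and whether it is even. Depending on this, it changes its state, overwrites the scanned symbol, moves its head by at most one cell, may halve some input registers, and may append a binary digit to the output register. Number the states and symbols, with $0$ for the blank.

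Some machine of this kind unloads its inputs onto the tape, runs the algorithm for $f$, appends the digits of the result to the output register, and then stays put. Choose $k$ and $b_0$ so that, for all $b\geq b_0$, it finishes within $b^k$ steps, $b^k\leq 2^{b-1}$, and the numbers of its states and symbols are words.

Apply Lemma \ref{rec} with the clock $N$ for this $k$. Let $\vec r$ consist of the head position, the state, the input registers and the output register, and let $\vec a$ be their initial values. Let $\vec g(\vec r,v)$ give their next values when the scanned symbol is $v$. Let $h(\vec r,i,v)$ be the symbol written on scanning $v$ if $i=r_1$, and $v$ otherwise. We define $\vec a,\vec g,h$ by finite case distinctions from halving, constants, equality tests, $S$, $D$, $P_0$ and $P_1$, so they are available.

For $b\geq b_0$, these operations have their intended values throughout the first $b^k$ steps. Indeed, before each step the head position is below $b^k$, and a digit is appended only to a proper prefix of a word, which is below $2^{b-1}$. So $\vec r(s)$ and $m(s,\cdot)$ describe the machine after $s\leq b^k$ steps, and the output component of $\vec r(N)$ equals $f(b,\vec x)$.

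Only finitely many arguments have $b<b_0$, and we cover them by a table. Compare $b$ with the constants $1,2,\ldots,b_0-1$, in this order. Constants up to $b$ are words, so the first match, if there is one, is correct. On a match, compare $\vec x$ with each tuple of words for that $b$, and return the appropriate constant. If there is no match, return the output component of $\vec r(N)$. This is a definition by cases, so the resulting function is available.
\end{proof}

\section{The extensional completeness of $\pta$}\label{scompl}

Let $X$ represent a problem with a polynomial time solution, and let $\vec x$ be the free variables of $X$ other than $\bound$. By Lemma \ref{resp}, $X$ has a responder $\sigma$. We first give a plan for $X$ in which some waits may be unjustified. We then justify them by changing $X$ without changing the problem that it represents.

\subsection{A plan that follows the responder}

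The {\bf type} of a legal move consists of the occurrence of a choice operator in $X$ that it resolves and, if that operator is a connective, the component selected. ``Pass'' counts as one more type of response. The {\bf pattern} of a legal run is the sequence of the types of its moves. There are finitely many patterns, and a run is determined by its pattern and the list $\vec z$ of the words chosen at quantifiers. A pattern is {\bf live} if some $\sigma$-run, at some bounded valuation, has it.

For a live pattern $\pi$, let $t_1,\ldots,t_p$ be the types of all the responses that $\sigma$ ever gives to $\sigma$-runs with pattern $\pi$. Thus $p\geq 1$. There are available functions $f_1,\ldots,f_p,c$ of $\vec x,\vec z$, depending on $\pi$, such that whenever $\pi$ and $\vec z$ determine a $\sigma$-run at $b,\vec x$,
\begin{equation}\label{spec}
\mbox{$f_j=0$ iff the response has type $t_j$, and $c$ is the word chosen in the response, if any.}
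\end{equation}
This follows from Theorem \ref{fun}. One can check move by move, in polynomial time, whether a run is a $\sigma$-run; we let the $f_j$ take values in $\{0,1\}$, and set all unspecified values to $0$.

In our plan the current formula always has the form
\[
H\ =\ A_1\rightarrow(A_2\rightarrow\ldots(A_n\rightarrow Y)\ldots),
\]
where the $A_i$ come from calls and $Y$ is what $X$ has become. The moves that led from $X$ to $Y$ have a pattern $\pi$, with distinct fresh variables $\vec z$ in place of words. Prover acts as follows.

\begin{quote}
Evaluate $f_1,\ldots,f_p,c$ at $\vec x,\vec z$, and test the value of each $f_j$ by Axiom 9. Take the first $j$ for which the answer is ``zero'', or $j=p$ if there is none. If $t_j$ is the type of a move, make that move in $Y$, using the variable that holds $c$ in the case of a quantifier. If $t_j$ is ``pass'', keep waiting. Whenever $Y$ changes, through a move of either player, abandon the present round and begin again with the new pattern.
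\end{quote}

Only live patterns arise. The empty pattern is live, any legal $\bot$-move extends a $\sigma$-run, and Prover uses only types that $\sigma$ uses. Each round makes boundedly many calls, and by Finiteness there are boundedly many rounds. So this is a plan.

Call the waits made on account of ``pass'' {\bf rests}. All other waits are for answers to calls, and are free.

\begin{lemma}\label{rest}
Let $H$ and $Y$ be as above, at a rest. Then:

1. $\elz{H}$ is true at every bounded valuation.

2. $\elz{Y}$ is true at some valuation.
\end{lemma}

\begin{proof}
1. Take a bounded valuation making all the $\elz{A_i}$ true, so that all answers received by Prover are correct. By induction, the moves that led from $X$ to $Y$, with their variables evaluated, form a $\sigma$-run. Indeed, Opponent's moves are legal $\bot$-moves, and Prover's moves are the responses of $\sigma$ by (\ref{spec}). By (\ref{spec}) once more, $\sigma$ passes on this run. So the run is won, which means that $\elz{Y}$ is true.

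2. Since ``pass'' is among the types listed for $\pi$, some $\sigma$-run with pattern $\pi$ is won at some valuation. Take that valuation, with the words of that run assigned to $\vec z$.
\end{proof}

\subsection{Justifying the rests}

The tree of the plan is finite. For each rest in it, with current formula $H$, form
\[
|v_1|\leq\bound\wedge\ldots\wedge|v_q|\leq\bound\rightarrow\elz{H},
\]
where $v_1,\ldots,v_q$ are $\bound$ and the free variables of $H$. Take the universal closure of this formula, after renaming its free variables, $\bound$ included, into ones that may be bound. Let $\mathbb T$ be the conjunction of these finitely many sentences. By clause 1 of Lemma \ref{rest}, $\mathbb T$ is true.

For a formula $F$, let $\overline F$ be the result of replacing each literal $L$ in it with $(L\vee\neg\mathbb T)$. Since $\mathbb T$ is a true elementary sentence, this changes neither the legal moves nor the winners, at any valuation. Hence $\overline X$ represents the same problem as $X$.

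\begin{lemma}
$\pta\vdash\overline X$.
\end{lemma}

\begin{proof}
Use the same plan, with the same calls, starting from $\overline X$. Its tree differs only in that each $Y$ becomes $\overline Y$. Free waits remain free. By Lemma \ref{plan} it suffices to show that, at each rest, the formula
\begin{equation}\label{goal}
\elz{A_1}\rightarrow(\elz{A_2}\rightarrow\ldots(\elz{A_n}\rightarrow\elz{\overline Y})\ldots)
\end{equation}
is evident. This formula is elementary, so we may argue by cases in classical logic. Note that $\elz{Y}$ is monotone in its literals, as it is built from them and $\top,\bot$ by $\wedge,\vee,\forall,\exists$.

Assume $\mathbb T$. Together with instances of Axiom 13, it yields $\elz{H}$. By monotonicity $\elz{Y}$ implies $\elz{\overline Y}$, and (\ref{goal}) follows.

Assume $\neg\mathbb T$. Then $\elz{\overline Y}$ is equivalent to the result $Z$ of replacing every literal of $\elz{Y}$ with $\top$. Having no literals, $Z$ is either valid or unsatisfiable. By clause 2 of Lemma \ref{rest} and monotonicity, it is satisfiable. So $Z$ is valid, and (\ref{goal}) follows again.
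\end{proof}

This completes the proof of Theorem \ref{main}.

\section{What is owed to whom}\label{scredit}

The system and the theorem are Japaridze's. His paper \cite{Pta} is the closest earlier work, and contains the only earlier proof of the theorem known to us. The following ingredients come from it.
\begin{itemize}
\item The soundness of Modus Ponens and PTI by copying moves, including the count of the copies of $E$ and $F$ (its Sections 9 and 15). Our Section \ref{ssound} reorganizes that argument around one lemma. Copycat strategies themselves are older; see Blass \cite{Bla92}.
\item The bottom-up reading of derivations as strategies (its Section 17), which Lemma \ref{plan} makes exact.
\item Three devices from its Section 21: environments that move without delay, the use of $E$ for local data and $F$ for a single query to the tape, and the addition of a false disjunct to every literal. The last of these also resembles Friedman's translation \cite{Fri78}.
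\end{itemize}

The differences lie in what is simulated and in what has to be proved formally. In \cite{Pta}, PTI traces the interactive machine itself, and the false disjunct is an arithmetized statement that this machine fails, about which $\pa$ must then reason. Here interaction is removed before any formal work begins, PTI supplies a closure property of functions, and the false disjunct is read off a finite derivation tree. Generating polynomial time by a recursion scheme follows the tradition of Cobham \cite{Cob65}. Leaving true lemmas unproved when they have no computational content is an idea usually credited to Kreisel.

Japaridze later proved analogous theorems for other CL-based arithmetics, notably {\bf CLA4} \cite{cla4} and {\bf CLA11} \cite{cla11a,cla11b}; see \cite{baby} for a recent survey. Those systems have different induction rules, and their choice quantifiers are not confined to words of one fixed length $b$. Their completeness theorems therefore do not cover $\pta$, where a tape of polynomial length has to be handled without ever being named as a single number.

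\begin{thebibliography}{99}

\bibitem{Bla92} A. Blass. {\em A game semantics for linear logic}. {\bf Annals of Pure and Applied Logic} 56 (1992), pp. 183--220.

\bibitem{Cob65} A. Cobham. {\em The intrinsic computational difficulty of functions}. In: {\bf Logic, Methodology and Philosophy of Science}. Y. Bar-Hillel, ed. North-Holland, 1965, pp. 24--30.

\bibitem{Fri78} H. Friedman. {\em Classically and intuitionistically provably recursive functions}. In: {\bf Higher Set Theory}. Lecture Notes in Mathematics 669. Springer, 1978, pp. 21--27.

\bibitem{Hajek} P. H\'ajek and P. Pudl\'ak. {\bf Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{Jap03} G. Japaridze. {\em Introduction to computability logic}. {\bf Annals of Pure and Applied Logic} 123 (2003), pp. 1--99.

\bibitem{Pta} G. Japaridze. {\em Ptarithmetic}. {\bf The Baltic International Yearbook of Cognition, Logic and Communication} 8 (2013), Article 5. Our section and theorem numbers refer to arXiv:0902.2969.

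\bibitem{cla4} G. Japaridze. {\em Introduction to clarithmetic I}. {\bf Information and Computation} 209 (2011), pp. 1312--1354.

\bibitem{cla11a} G. Japaridze. {\em Build your own clarithmetic I: Setup and completeness}. {\bf Logical Methods in Computer Science} 12 (3:8) (2016), pp. 1--59.

\bibitem{cla11b} G. Japaridze. {\em Build your own clarithmetic II: Soundness}. {\bf Logical Methods in Computer Science} 12 (3:12) (2016), pp. 1--62.

\bibitem{baby} G. Japaridze. {\em Do not throw out the baby: Clarithmetics as alternatives to weak arithmetics}. arXiv:2603.26040 (2026).

\end{thebibliography}
\end{document}
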